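\documentclass[11pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gnp}{G(n,p)}
\newcommand{\Ctwo}{C^{e}_{4,n}}
\newcommand{\Krtn}{K_{r,2,n}}

\title{A short proof of the threshold theorem for superspread graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Espuny D\'iaz and Person showed that a graph of bounded degree has threshold $O(q)$ if its copies in $K_n$ form a $(q,\alpha,\delta)$-superspread hypergraph.
We give a short, self-contained proof of this theorem.
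It follows a single number, the expected size of a smallest fragment, which drops by a polynomial factor in each round of sprinkling.
The proof needs fewer hypotheses and gives a polynomially small failure probability.
As applications, we recover the thresholds for spanning $C_4$-cycles and $K_r$-cycles with overlapping edges.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Finding the threshold for a given spanning subgraph is one of the basic problems about the random graph $\Gnp$.
For a long time the main general tool was a second moment theorem of Riordan~\cite{Ri00}.
Building on the work of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ} on sunflowers, Frankston, Kahn, Narayanan and Park~\cite{FKNP} then proved that a graph with $k$ edges whose copies are $q$-spread has threshold $O(q\log k)$.
The logarithm is sometimes necessary, as for perfect matchings, but Kahn, Narayanan and Park~\cite{KNP} were able to remove it for the square of a Hamilton cycle.

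Espuny D\'iaz and Person~\cite[Theorem~2.2]{EP} turned the latter argument into a general theorem: the logarithm can be removed for every graph of bounded degree whose copies are \emph{superspread}.
Spiro~\cite{Spiro} soon extended this to a wider class of hypergraphs, and these results have since been used in, for example, \cite{JLS,KMP,VZ}.
The proofs in \cite{EP} and \cite{Spiro} share one plan.
They build a sequence of multihypergraphs of fragments of prescribed sizes, and count the pairs that fail to give a small fragment by separating pathological from nonpathological ones.
They then check that each multihypergraph is large enough to inherit the spreadness of the first, and finish with a second moment calculation.

The aim of this note is to prove the theorem of Espuny D\'iaz and Person (Theorem~\ref{thm:main} below) without any of these steps.
We keep the sprinkling, but all that passes from one round to the next is an expectation, which satisfies a linear recursion.
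The recursion comes from a simple rule: list the copies of the graph before the new random edges are revealed, and afterwards take the first available one.

The argument owes much to earlier proofs of the logarithmic bound.
The closest is that of Rao~\cite{Rao}, who follows the same expectation and shows, by an encoding with two cases, that it drops by a factor $2/3$ in each round.
A choice similar to our rule occurs in one step of his encoding.
From Park and Pham~\cite{PP} we take the idea of adding only a fragment, rather than a whole copy, to the random set.
A related change of measure underlies the proof of Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ}.
Our contribution is the contraction lemma (Lemma~\ref{lem:contraction}), which gives Rao's recursion in a few lines with the ratio determined by a sum over overlaps, and the observation that for superspread graphs this ratio is polynomially small.

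We also derive the two applications given in~\cite{EP}.
The first answered a question of Frieze~\cite{Frieze}.
For even $n$, let $\Ctwo$ be the $n$-vertex graph formed by a cyclic sequence of copies of $C_4$, each glued to its two neighbours along opposite edges.

\begin{theorem}[\cite{EP}]\label{thm:C4}
For even $n$, the property $\Ctwo\subseteq\Gnp$ has threshold $\Theta(n^{-2/3})$.
\end{theorem}

The second concerns the graph $\Krtn$ on $\ZZ_n$, where $(r-2)\mid n$, which is the union of the cliques on the sets $\{i(r-2),\ldots,i(r-2)+r-1\}$ for $0\le i<n/(r-2)$.
For $r=3$ this is the square of a Hamilton cycle.

\begin{theorem}[\cite{EP,KNP}]\label{thm:Kr}
For fixed $r\geq3$ and $(r-2)\mid n$, the property $\Krtn\subseteq\Gnp$ has threshold $\Theta(n^{-2/(r+1)})$.
\end{theorem}

Section~\ref{sec:general} contains the definitions, the main theorem and its complete proof.
In Section~\ref{sec:applications} we deduce Theorems~\ref{thm:C4} and~\ref{thm:Kr}, and Section~\ref{sec:conclude} has some closing remarks.
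A routine estimate, needed only for the applications, is proved in the Appendix.

\section{A general theorem for thresholds}\label{sec:general}

Let $\cF$ be a nonempty family of subsets of a finite set $M$.
Throughout, $S$ denotes a uniformly random member of $\cF$, and for $I\subseteq M$ we write
\[
\mu(I)\coloneqq\PP[I\subseteq S].
\]
The family is \emph{$q$-spread} if $\mu(I)\le q^{|I|}$ for all $I\subseteq M$.
A \emph{$p$-random} subset of $M$ contains each element independently with probability $p$.

In our main case, $M=\binom{[n]}{2}$ and $\cF$ is the family of (edge sets of) copies in $K_n$ of a graph $F$ with $k$ edges.
We regard $I\subseteq M$ as a graph without isolated vertices, and write $c_I$ for its number of components.
Following~\cite{EP}, for $q,\alpha,\delta\in(0,1)$ we call $\cF$ \emph{$(q,\alpha,\delta)$-superspread} if it is $q$-spread and
\[
\mu(I)\le q^{|I|}k^{-\alpha c_I}\qquad\text{whenever }|I|\le\delta k.
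\]

For $W\subseteq M$, let
\[
f(S,W)\coloneqq\min\{|J\setminus W|:J\in\cF,\ J\subseteq W\cup S\}.
\]
In the language of~\cite{EP}, this is the size of a smallest $(S,W)$-fragment.
Note that $f(S,W)\le|S|$, and that $f(S,W)\geq1$ unless $W$ contains a member of $\cF$.
Our main lemma, valid for any family $\cF$, describes the effect of adding a random set to $W$.

\begin{lemma}[Contraction lemma]\label{lem:contraction}
Let $p_0\in(0,1]$ and $\theta>0$, and suppose that every subset $A$ of a member of $\cF$ satisfies
\begin{equation}\label{eq:overlap}
\sum_{I\subseteq A}\mu(I)(e/p_0)^{|I|}\le e^{\theta|A|}.
\end{equation}
Let $X$ be a $p_0$-random subset of $M$, independent of $S$.
Then, for every fixed $W\subseteq M$,
\[
\EE[f(S,W\cup X)]\le\theta\,\EE[f(S,W)].
\]
\end{lemma}

\begin{proof}
List the members $J$ of $\cF$ in nondecreasing order of $|J\setminus W|$.
For $Z\subseteq M$, let $\phi(Z)$ be the first member contained in $W\cup Z$, if there is one.
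Set
\[
J^*\coloneqq\phi(X\cup S),\qquad A\coloneqq J^*\setminus W,\qquad T\coloneqq A\setminus X;
\]
here $J^*$ exists since $S\in\cF$.
No member contained in $W\cup S$ precedes $J^*$, so $|A|\le f(S,W)$.
Moreover, $f(S,W\cup X)\le|T|$ by the definition of $f$.
It therefore suffices to show that $\EE|T|\le\theta\,\EE|A|$.

We have $T\subseteq S$ and $J^*\subseteq W\cup X\cup T\subseteq W\cup X\cup S$.
As $J^*$ is the first member inside the last of these sets, it is also the first inside $W\cup X\cup T$; that is, $\phi(X\cup T)=J^*$.
Hence, for all fixed $J\in\cF$ and $I\subseteq J\setminus W$,
\[
\PP[J^*=J,\ T=I]\le\PP[I\subseteq S]\cdot\PP[\phi(X\cup I)=J]\le\mu(I)\,p_0^{-|I|}\,\PP[\phi(X)=J].
\]
The first inequality uses the independence of $S$ and $X$.
The second holds because $X\cup I$ is distributed as $X$ conditioned on the event $I\subseteq X$, which has probability $p_0^{|I|}$.
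Summing over $J$ and $I$ and applying \eqref{eq:overlap} to $J\setminus W$, we get
\[
\EE\bigl[e^{|T|-\theta|A|}\bigr]\le\sum_{J\in\cF}\PP[\phi(X)=J]\,e^{-\theta|J\setminus W|}\sum_{I\subseteq J\setminus W}\mu(I)(e/p_0)^{|I|}\le\sum_{J\in\cF}\PP[\phi(X)=J]\le1.
\]
Since $x\le e^x-1$ for all real $x$, it follows that $\EE[|T|-\theta|A|]\le0$.
\end{proof}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $d>0$ and $\alpha,\delta\in(0,1)$, and set $K\coloneqq e\cdot4^{d+2/\delta}$.
Let $F\subseteq K_n$ have $k\geq1$ edges and $\Delta(F)\le d$, and suppose that the family $\cF$ of its copies is $(q,\alpha,\delta)$-superspread.
If $t\geq1$ is an integer and $tKq\le p\le1$, then
\begin{equation}\label{eq:main}
\PP[F\not\subseteq\Gnp]\le2^{-t}k^{1-\alpha t}.
\end{equation}
In particular, for $\eps\in(0,1)$ and $C_0\coloneqq K\lceil1/\alpha+\log_2(1/\eps)\rceil$, we have $\PP[F\subseteq\Gnp]\geq1-\eps$ whenever $p\geq C_0q$.
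\end{theorem}

The last assertion is \cite[Theorem~2.2]{EP}, without the assumptions made there that $k\to\infty$ and that $q\geq4k/(Cn^2)$, where $p\geq Cq$ and $C\geq C_0$.

To prove the theorem, we verify \eqref{eq:overlap} with $\theta=k^{-\alpha}/2$ and apply Lemma~\ref{lem:contraction} $t$ times.
The verification uses one auxiliary inequality, which takes the place of the subgraph count in \cite[Lemma~2.3]{EP}.
Its proof adapts the classical way of counting lattice animals by percolation (see~\cite{Kesten}).

\begin{lemma}\label{lem:components}
If $A$ is the edge set of a graph of maximum degree at most $d$ and $\gamma>0$, then
\[
\sum_{I\subseteq A}4^{-d|I|}\gamma^{c_I}\le(1+\gamma)^{|A|}.
\]
\end{lemma}

\begin{proof}
Let $Y$ be a uniformly random subset of $A$.
A set $I\subseteq A$ is a union of components of $Y$ exactly when $Y$ and $I$ agree on all edges of $A$ that meet $V(I)$.
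There are at most $2d|I|$ such edges, so this has probability at least $4^{-d|I|}$.
Thus the sum is at most
\[
\sum_{I\subseteq A}\gamma^{c_I}\,\PP[I\text{ is a union of components of }Y]=\EE\bigl[(1+\gamma)^{c_Y}\bigr]\le(1+\gamma)^{|A|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p_0\coloneqq Kq$ and $\gamma\coloneqq k^{-\alpha}/4$, so that $p_0\le1$ and $eq/p_0=4^{-d-2/\delta}$.
We claim that \eqref{eq:overlap} holds with $\theta\coloneqq2\gamma$.
This is trivial for $A=\varnothing$, so let $A$ be a nonempty subset of a copy of $F$.
For $I\subseteq A$, superspreadness and the bound $c_I\le|I|$ give
\[
\mu(I)(e/p_0)^{|I|}\le
\begin{cases}
4^{-(d+1)|I|}(4\gamma)^{c_I}\le4^{-d|I|}\gamma^{c_I}&\text{if }|I|\le\delta k,\\
4^{-2|I|/\delta}\le16^{-k}&\text{if }|I|>\delta k.
\end{cases}
\]
There are at most $2^k$ sets $I$, and $8^{-k}\le1/(4k)\le\gamma$.
By Lemma~\ref{lem:components}, the sum in \eqref{eq:overlap} is therefore at most
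\[
(1+\gamma)^{|A|}+\gamma\le(1+\gamma)^{|A|+1}\le e^{2\gamma|A|},
\]
as claimed.

Now let $X_1,\ldots,X_t$ be $p_0$-random subsets of $M$, independent of each other and of $S$.
Put $W_0\coloneqq\varnothing$ and $W_i\coloneqq W_{i-1}\cup X_i$.
Applying Lemma~\ref{lem:contraction} conditionally on $W_{i-1}$ gives $\EE[f(S,W_i)]\le\theta\,\EE[f(S,W_{i-1})]$ for each $i\in[t]$.
Since $f(S,W_0)\le k$, we conclude that
\begin{equation}\label{eq:iterate}
\PP[W_t\text{ contains no member of }\cF]\le\EE[f(S,W_t)]\le\theta^tk.
\end{equation}
The set $W_t$ is distributed as $G(n,p')$ with $p'\le tp_0\le p$, so \eqref{eq:main} follows by monotonicity.
For the last assertion, take $t=C_0/K$.
\end{proof}

\section{Applications of Theorem~\ref{thm:main}}\label{sec:applications}

Both applications reduce to counting edges in subgraphs, by the next lemma.
Its proof is the usual count of embeddings, as in \cite{KNP,EP,VZ}, and is given in Appendix~\ref{app:density}.

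\begin{lemma}\label{lem:density}
Fix $\rho,d\geq1$ and $\delta\in(0,1)$, and let $n$ be large.
Let $F$ be a graph on $[n]$ with $k=\rho n$ edges and $\Delta(F)\le d$.
Suppose that each connected subgraph of $F$ with $\ell\geq1$ edges and $v$ vertices satisfies
\begin{enumerate}
\item[(i)] $\ell\le\rho v$, and
\item[(ii)] $\ell\le\rho(v-1)-1/2$ if $\ell\le\delta k$.
\end{enumerate}
Then the family of copies of $F$ is $(Ln^{-1/\rho},1/(2\rho),\delta)$-superspread, for some $L=L(\rho,d,\delta)$.
\end{lemma}

Any such $F$ has threshold $\Theta(n^{-1/\rho})$.
Indeed, Theorem~\ref{thm:main} with $t=\lceil4\rho\rceil$ shows that $F\subseteq\Gnp$ with probability at least $1-1/k$ when $p\geq tKLn^{-1/\rho}$.
On the other hand, for $p\le n^{-1/\rho}/2$ the expected number of copies of $F$ is at most $n!\,p^{\rho n}\le2^{-n}$.
So it only remains to check (i) and (ii) for our two graphs, for large $n$.

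\subsection{Spanning \texorpdfstring{$C_4$}{C4}-cycles}

The graph $\Ctwo$ consists of two cycles of length $n/2$ and a perfect matching that joins corresponding vertices.

\begin{proof}[Proof of Theorem~\ref{thm:C4}]
Take $\rho=3/2$ and $\delta=1/6$.
The graph is $3$-regular, so (i) holds.
For (ii), let $U$ be the vertex set of a connected subgraph with $1\le\ell\le n/4$ edges.
Then $2\le|U|<n/2$, so $U$ contains neither of the two cycles entirely.
If $U$ meets both cycles, then at least two edges of each leave $U$.
Otherwise, at least two edges of one cycle and $|U|\geq2$ matching edges leave $U$.
In both cases $2\ell\le3|U|-4$, which is (ii).
\end{proof}

\subsection{Spanning \texorpdfstring{$K_r$}{Kr}-cycles}

Partition $\ZZ_n$ into the \emph{blocks} $\{i(r-2)+2,\ldots,i(r-2)+r-1\}$, each of size $r-2$.
The edges of $\Krtn$ are the pairs inside a block and the pairs joining a vertex of a block to one of the two vertices just before that block.
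In either case we \emph{assign} the edge to that block.

\begin{proof}[Proof of Theorem~\ref{thm:Kr}]
Take $\rho=(r+1)/2$ and $\delta=1/(r(r+1))$.
Each block is assigned $\binom{r-2}{2}+2(r-2)=\rho(r-2)$ edges, so $k=\rho n$; also, all degrees are less than $2r$.
Consider a connected subgraph with $\ell\geq1$ edges and vertex set $U$, where $|U|=v$.
A block containing $s$ vertices of $U$ is assigned at most $\binom{s}{2}+2s\le\rho s$ of these edges.
Summing over the blocks gives (i).

Suppose now that $\ell\le\delta k=n/(2r)$.
Adjacent vertices are at distance less than $r$ in $\ZZ_n$, so $U$ lies in an arc of length at most $n/2$, and we may order the blocks that meet $U$ along this arc.
Let the first of them contain $s$ vertices of $U$.
The two vertices before it are not in $U$, so it is assigned at most $\binom{s}{2}\le\rho(s-1)-(s-1)$ edges of the subgraph.
If $s\geq2$, summing gives $\ell\le\rho(v-1)-1$.
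If $s=1$, let the second block that meets $U$ contain $s'\geq1$ vertices of $U$.
At most one of the two vertices before it is in $U$, so it is assigned at most $\binom{s'}{2}+s'\le\rho s'-1$ edges, and again $\ell\le\rho(v-1)-1$.
This proves (ii).
\end{proof}

\section{Concluding remarks}\label{sec:conclude}

\subsection{Spread families}

Lemma~\ref{lem:contraction} also gives the logarithmic bound of~\cite{FKNP}, in the form proved by Rao~\cite{Rao}.
If $\cF$ is $q$-spread and $p_0=e^2q\le1$, then the sum in \eqref{eq:overlap} is at most $(1+1/e)^{|A|}$, so we may take $\theta=1/e$.
If all members of $\cF$ have size at most $k$, then \eqref{eq:iterate} shows that, for $p\geq te^2q$, a $p$-random set contains a member with probability at least $1-ke^{-t}$.
Thus the two theorems come from the same recursion, with a constant ratio in one case and the ratio $k^{-\alpha}/2$ in the other.

\subsection{Extensions: hypergraphs and other measures}

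It was suggested in \cite[Section~4.2]{EP} that Theorem~\ref{thm:main} should extend to hypergraphs.
In our proof this takes one change.
In a $u$-uniform hypergraph of maximum degree at most $d$, at most $ud|I|$ edges meet $V(I)$, so it suffices to replace $4^d$ by $2^{ud}$ in Lemma~\ref{lem:components} and in the definition of $K$.
Moreover, Section~\ref{sec:general} never uses that $S$ is uniformly distributed.
Hence Theorem~\ref{thm:main} holds whenever some probability distribution on the copies of $F$ satisfies the superspread inequalities.

\appendix

\section{Proof of Lemma~\ref{lem:density}}\label{app:density}

\begin{proof}[Proof of Lemma~\ref{lem:density}]
Put $\alpha\coloneqq1/(2\rho)$.
Let $I\subseteq M$ have $\ell\geq1$ edges, $v$ vertices and $c$ components.
We may assume that $I$ lies in a copy of $F$, since otherwise $\mu(I)=0$.
By symmetry, $\mu(I)$ is the probability that a uniformly random injection $V(I)\to[n]$ maps $I$ into $F$.
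At most $n^cd^{v-c}$ injections do so, as we see by placing one vertex of each component and then following a spanning forest.
The total number of injections is $n(n-1)\cdots(n-v+1)\geq(n!)^{v/n}\geq(n/e)^v$.
Since $v\le2\ell$, we obtain
\[
\mu(I)\le(ed)^{2\ell}n^{-(v-c)}.
\]

If $\ell\le\delta k$, then summing (ii) over the components gives $v-c\geq\ell/\rho+\alpha c$, and we have $n^{-\alpha c}\le\rho^{\ell}k^{-\alpha c}$.

If $\ell>\delta k$, we apply (i) to the components with more than $\delta k$ edges, of which there are at most $1/\delta$, and (ii) to the others.
This gives $v-c\geq\ell/\rho-1/\delta$, and we have $n^{1/\delta}\le e^{k/\delta}\le e^{\ell/\delta^2}$.

In both cases the required bound on $\mu(I)$ holds with $L\coloneqq(ed)^2\rho\,e^{1/\delta^2}$.
\end{proof}

\end{document}
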